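\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Horofunctions on nilpotent groups]{Horofunction boundaries of nilpotent groups of arbitrary class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodart and Tashiro conjectured that a Cayley graph has countable horofunction boundary only if the group is virtually abelian. We prove this for every Cayley graph of every two-generator nilpotent group and of every free nilpotent group, and for all nilpotent groups when the generating set is in general position. We also show that the Engel group and all higher filiform groups have Cayley graphs with a continuum of Busemann points, contrary to a possibility raised by the same authors.
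\end{abstract}

\maketitle

\section{Introduction}

A Hadamard manifold is compactified by its Busemann functions. Gromov \cite{Gro} extended this construction to all proper metric spaces. For a Cayley graph it takes the following form.

\begin{definition}
Let $\Gamma$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$. The \emph{horofunction boundary} $\partial(\Gamma,S)$ is the set of pointwise limits of the functions
$$h_x(g)=|g^{-1}x|-|x|$$
as $x\to\infty$. A limit along a geodesic ray is called a \emph{Busemann point}.
\end{definition}

The size of this boundary carries algebraic information. Karlsson \cite{Kar} observed that a countable boundary contains a finite orbit, which gives a homomorphism from a finite index subgroup onto $\ZZ$. The boundary of $\ZZ^d$ is always countable \cite{Dev}, while that of the three-dimensional Heisenberg group never is \cite[Theorem B]{BT}. This led Bodart and Tashiro to the following conjecture.

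\begin{conjecture}[{\cite[Conjecture 1(a)]{BT}}]\label{conj}
For every finite generating set $S$, the boundary $\partial(\Gamma,S)$ is countable if and only if $\Gamma$ is virtually abelian.
\end{conjecture}

A horofunction records differences of word lengths at bounded scale. The proof for the Heisenberg group compares the word metric with a metric on the Lie group. In higher class the natural comparison has unbounded error \cite{Bod}, and the limit metric is rarely explicit. Our first theorem has no restriction on the class or on the generating set.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely generated nilpotent group with first Betti number two. If $\Gamma$ is not virtually abelian, then $\partial(\Gamma,S)$ is uncountable for every finite symmetric generating set $S$.
\end{theorem}

In particular this covers all two-generator nilpotent groups. For larger Betti number we need a condition on $S$. We say that $S$ is \emph{in general position} if no three distinct elements of $S$ have collinear images in $H_1(\Gamma;\RR)$.

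\begin{theorem}\label{thm:general}
Let $\Gamma$ be a finitely generated nilpotent group which is not virtually abelian. If $S$ is in general position, then $\partial(\Gamma,S)$ is uncountable.
\end{theorem}

In many cases the Busemann points are already uncountable. The \emph{rank} of a simply connected nilpotent Lie group is the dimension of its abelianization. A non-abelian group of rank two is \emph{filiform} if all its other non-trivial lower central quotients have dimension one.

\begin{theorem}\label{thm:busemann}
The Cayley graph of $(\Gamma,S)$ has a continuum of Busemann points in each of the following cases.
\begin{enumerate}
\item $S$ is arbitrary, and $\Gamma$ has a homomorphism to a non-abelian, non-filiform, simply connected nilpotent Lie group $G$ of rank two, whose image spans $G/[G,G]$.
\item $\Gamma=\langle v,w\rangle$ is nilpotent, $[\Gamma,[\Gamma,\Gamma]]$ is infinite, and $S=\{v^{\pm1},w^{\pm1}\}$.
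\end{enumerate}
\end{theorem}

In (1) the group $\Gamma$ need not be nilpotent. This part extends the continuum found in \cite[Theorem C]{BT} for the free nilpotent group of rank two and class three with its standard generators. The idea of following straight lines, which a second moment makes rigid, comes from \cite{Bod,BT}. In the discussion after their conjecture, Bodart and Tashiro suggest that filiform groups, such as the Engel group, may have only countably many Busemann points. Part (2) shows that this fails for the standard generators.

We do not prove Conjecture \ref{conj} in full. The cases that our arguments leave out are listed in Section \ref{sec:discuss}.\\

{\bf More on history.} Boundaries of abelian groups were studied by Rieffel \cite{Rie} and Develin \cite{Dev}. Walsh \cite{Wal} found finite orbits in the boundaries of nilpotent groups. Tointon and Yadin \cite{TY} showed that linear growth gives finitely many Busemann points. They conjectured that polynomial growth gives countably many, which was disproved in \cite{BT}. Groups with finitely many Busemann points are virtually cyclic \cite{BRY}.\\

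Section \ref{sec:background} collects the preliminaries. We prove Theorem \ref{thm:busemann} in Section \ref{sec:busemann}. In Section \ref{sec:slopes} we construct horofunctions with a continuum of slopes, and deduce Theorems \ref{thm:main} and \ref{thm:general}. Section \ref{sec:discuss} contains some questions.

\section{Background}\label{sec:background}

\subsection{Finite normal subgroups}
The following lemma lets us discard the torsion of a nilpotent group.

\begin{lemma}\label{lem:finite}
Let $F$ be a finite normal subgroup of $\Gamma$. If $\partial(\Gamma,S)$ is countable, then so is the boundary of $\Gamma/F$ for the image of $S$.
\end{lemma}

\begin{proof}
We have $h_{xF}(gF)=\min_{f\in F}h_x(gf)-\min_{f\in F}h_x(f)$. After passing to a subsequence, every horofunction of $\Gamma/F$ is therefore determined by one of $\Gamma$.
\end{proof}

\subsection{Shortlex rays}
Fix an order on $S$. A finite word is \emph{shortlex} if it is the lexicographically first geodesic for the element it represents. Subwords of shortlex words are shortlex. An infinite word is shortlex if all its prefixes are.

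\begin{lemma}\label{lem:shortlex}
Distinct infinite shortlex words define distinct Busemann points.
\end{lemma}

\begin{proof}
Let $x_n$ be the value of the prefix of length $n$, and let $h=\lim h_{x_n}$. If $h(x_ms)=-m-1$, then for large $n$ there is a geodesic for $x_n$ which begins with the first $m$ letters followed by $s$. Hence the next letter of the word is the least such $s$. So $h$ determines the word.
\end{proof}

\subsection{Edges}
Let $g\mapsto\bar g$ be a homomorphism from $\Gamma$ to a real vector space $V$ spanned by its image. Unless stated otherwise, $V=H_1(\Gamma;\RR)$. We regard linear functionals on $V$ as functions on $\Gamma$. Let $\Delta$ be the convex hull of $\bar S$. For an edge $E$ of $\Delta$, put
$$S_E=\{s\in S:\bar s\in E\}.$$
There is a functional $\chi$ equal to $1$ on $S_E$ and smaller than $1$ on the rest of $S$. Hence every word over $S_E$ is geodesic, and all geodesics for the same element are words over $S_E$.

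\subsection{Nilpotent groups}
A finitely generated torsion-free nilpotent group $\Gamma$ is a lattice in a simply connected nilpotent Lie group $G$. Write $G_j$ and $\g_j$ for the lower central series of $G$ and of its Lie algebra $\g$, and put $V_j=\g_j/\g_{j+1}$. The image of $\Gamma\cap G_j$ is a lattice in $V_j$ \cite[Chapter II]{Rag}.

We use the following form of Vergne's classification of graded filiform Lie algebras.

\begin{theorem}[\cite{Ver}]\label{thm:vergne}
Let $V_1\oplus\dots\oplus V_c$ be a graded Lie algebra generated by $V_1$, with $\dim V_1=2$ and $\dim V_j=1$ for $2\le j\le c$. Then the lines
$$\ell_j=\{x\in V_1:[x,V_j]=0\},\qquad 2\le j\le c-1,$$
all coincide, except that $\ell_{c-1}$ may differ from the others when $c$ is odd.
\end{theorem}

\section{Busemann points}\label{sec:busemann}

\subsection{Non-filiform groups}
We prove part (1) of Theorem \ref{thm:busemann}. Let $j\ge3$ be the least index greater than one with $\dim V_j\ge2$. We may divide by $G_{j+1}$. Then $\dim V_j=2$, and the quotient of the graded algebra by a line in $V_j$ is filiform. By Theorem \ref{thm:vergne} there is $0\ne a\in V_1$ with $[a,V_p]=0$ for $2\le p\le j-2$. If $j=3$, any $a\neq0$ will do.

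Take $V=V_1$. The polygon $\Delta$ has at least four edges, so one edge $E$ lies in a closed half-plane bounded by $\RR a$. Let $\theta$ be an interior point of $E$. By Lemma \ref{lem:shortlex}, it is enough to prove the following.

\begin{proposition}\label{prop:direction}
There is an infinite shortlex word whose prefixes $x_n$ satisfy $\bar x_n/n\to\theta$.
\end{proposition}

All constants in this subsection may depend on $\theta$. For $s\in S_E$ write $\bar s=\tau(s)\theta+\eta(s)a$. Then $\tau\ge0$ on $S_E$, the function $\eta$ takes both signs on $S_E$, and
\begin{equation}\label{eq:tau}
\tau(s)+\eta(s)\chi(a)=1 .
\end{equation}

In the graded algebra put $a_p=(\ad\theta)^pa$. Induction on $p+q$ and the Jacobi identity give
$$[a_p,a_q]=(-1)^p[a_0,a_{p+q}]\qquad(p+q\le j-2),$$
and this is zero when $p+q<j-2$. The elements $a_{j-1}$ and $[a_0,a_{j-2}]$ span $V_j$, so they are independent. As $[a_p,a_p]=0$, it follows that $j=2i+3$ for some $i\ge0$.

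Lift $\theta$ and $a$ to $\Theta,A_0\in\g$. Put $A_p=(\ad\Theta)^pA_0$ and $Z=[A_i,A_{i+1}]$. Then $\Theta,A_0,\dots,A_{j-1},Z$ is a basis adapted to the lower central series. Let $\mathfrak k=\RR\Theta+\g_{i+2}$. Since $\g_{i+2}$ is abelian, the $Z$-coordinate $\mu$ vanishes on $[\mathfrak k,\mathfrak k]$. It therefore defines a homomorphism from $K=\exp\mathfrak k$ to $\RR$. Every $g\in G$ has a unique expression
$$g=\kappa\exp(Y_0A_0+\dots+Y_iA_i),\qquad\kappa\in K .$$
Put $Y(g)=(Y_0,\dots,Y_i)$ and $F(g)=-\mu(\kappa)$. We give $Y_p$ weight $p+1$, and write $\|Y\|=\max_p|Y_p|^{1/(p+1)}$.

\begin{lemma}\label{lem:dynamics}
For $s\in S_E$ and $Y=Y(g)$,
\begin{align*}
Y_0(gs)&=Y_0+\eta(s),\\
Y_p(gs)&=Y_p-\tau(s)Y_{p-1}+R_{p,s}(Y)\qquad(1\le p\le i),\\
F(gs)&=F(g)+\tfrac12\tau(s)Y_i^2+O(1+\|Y\|^{2i+1}),
\end{align*}
where $R_{p,s}$ is a polynomial of weighted degree at most $p-1$.
\end{lemma}

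\begin{proof}
The increments depend only on $Y$ and $s$. By the Baker--Campbell--Hausdorff formula, they are polynomials in $Y$ and $\log s$ which vanish at $s=1$. Their weighted degree is at most $p+1$ for $Y_p$ and at most $2i+3$ for $F$, and their parts of top degree may be computed in the graded group. So we only need the terms of the graded formulas that are linear in $\bar s$.

In the graded algebra $a_0,\dots,a_i$ commute. Thus right multiplication by $\exp(\eta a)$ only adds $\eta$ to $Y_0$. For $y=\sum_p Y_pa_p$ we have
$$\Ad_{\exp y}\theta=\theta-\sum_{p=0}^iY_pa_{p+1}-\tfrac12Y_i^2[a_i,a_{i+1}],$$
which gives the terms in $\tau$.
\end{proof}

The next lemma is a nonlinear version of the existence of stable sigma-delta schemes of all orders \cite{DD}.

\begin{lemma}\label{lem:bounded}
There is an infinite word over $S_E$ along which $Y$ is bounded.
\end{lemma}

\begin{proof}
The coordinates $(Y_0,\dots,Y_p)$ evolve autonomously, and their evolution commutes with translations of $Y_p$. We show by induction on $p$ that there is a bounded set $\Omega\subset\RR^{p+1}$ with the following property. From every initial point, some infinite word enters $\Omega$ and stays there, and the entrance time is bounded on bounded sets of initial points. For $p=0$ this holds because $\eta$ takes both signs.

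Assume it for $p<i$. It then also holds for the translates $\Omega^\pm$ of $\Omega$ by $\pm M$ in the coordinate $Y_p$. During $n$ steps in $\Omega^\pm$ the sum of $\eta$ is $O(1)$, so the sum of $\tau$ is $n+O(1)$ by \eqref{eq:tau}. Hence $Y_{p+1}$ changes by $\mp Mn+O(n+M)$, with constants independent of $M$. Fix $M$ so large that $Y_{p+1}$ decreases at a linear rate in $\Omega^+$ and increases at a linear rate in $\Omega^-$.

Now proceed in rounds. If $Y_{p+1}\ge0$, steer the lower coordinates into $\Omega^+$ and keep them there until $Y_{p+1}<0$. Otherwise use $\Omega^-$ until $Y_{p+1}\ge0$. The duration of a round is bounded in terms of its initial point. The final value of $|Y_{p+1}|$ is bounded in terms of the initial values of $Y_0,\dots,Y_p$ alone. So from the second round on, all rounds end in one bounded set, and all later rounds have bounded duration. This completes the induction.
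\end{proof}

\begin{lemma}\label{lem:coercive}
Fix $C_0$. Let $s_1\cdots s_n$ be a word over $S_E$, put $Y(t)=Y(s_1\cdots s_t)$, and suppose that $\|Y(n)\|\le C_0$. Then
$$\sum_{t<n}\|Y(t)\|^{2i+2}\le C\sum_{t<n}\tau(s_{t+1})Y_i(t)^2+Cn .$$
\end{lemma}

\begin{proof}
At most one point of $E$ has $\tau=0$. If it exists, let $\eta_0\ne0$ be its $\eta$-coordinate and fix $L>4/|\eta_0|$. Otherwise put $L=1$. For a time $t$ with $R=\|Y(t)\|$, let $I_t=[t-LR,t+LR]\cap[0,n]$. Call $t$ \emph{good} if $\|Y\|\le2R$ on $I_t$. We claim that there are $R_0$ and $c>0$ such that every good $t$ with $R\ge R_0$ satisfies
\begin{equation}\label{eq:window}
\sum_{t'\in I_t,\ t'<n}\tau(s_{t'+1})Y_i(t')^2\ge cR^{2i+3}.
\end{equation}

Suppose not. Take counterexamples with $R\to\infty$ and $c\to0$, and pass to a limit of the functions $y_p(\sigma)=R^{-p-1}Y_p(t+\sigma R)$. We get a Lipschitz path $y$ on a subinterval of $[-L,L]$ such that
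$$y_0'=\eta,\qquad y_p'=-\tau y_{p-1},\qquad\int\tau y_i^2=0,$$
where $(\tau,\eta)$ is a measurable function with values in $E$. Moreover $\|y(0)\|=1$ and $\|y\|\le2$, and $y$ vanishes at any endpoint of its domain other than $\pm L$.

Almost everywhere on $\{\tau>0\}$ we have $y_i=0$, hence $y_i'=0$, hence $y_{i-1}=0$, and so on. Thus $\tau=0$ almost everywhere on the component of $\{y\ne0\}$ containing $0$. So $\eta_0$ exists and $y_0'=\eta_0$ on this component. As $|y_0|\le2$, the component is shorter than $L$, so $y$ vanishes at both its ends. This contradicts $y_0'=\eta_0$ and proves \eqref{eq:window}.

If $t$ is not good, move to a time in $I_t$ at which the norm is more than twice as large, and repeat. We reach a good time $t'$ with $t\in I_{t'}$ and $\|Y(t')\|\ge\|Y(t)\|$. Among the intervals of good times with $R\ge R_0$, choose a disjoint family greedily in decreasing order of $R$. Every $t$ with $\|Y(t)\|\ge R_0$ then lies within $3LR$ of the centre of a chosen interval with $R\ge\|Y(t)\|$. Summing \eqref{eq:window} over the chosen intervals proves the lemma.
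\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:direction}]
Let $g_n\in\Gamma$ be the prefix of length $n$ of the word in Lemma \ref{lem:bounded}. Then $Y(g_n)=O(1)$ and $F(g_n)=O(n)$. The shortlex word for $g_n$ is a word of length $n$ over $S_E$. Applied to this word, Lemmas \ref{lem:dynamics} and \ref{lem:coercive} give
$$\sum_{t<n}\|Y(t)\|^{2i+2}\le Cn+C\sum_{t<n}\|Y(t)\|^{2i+1}.$$
The last sum can be absorbed, so $\sum_{t<n}Y_0(t)^2\le C_1n$.

There is $t_n\le n/2$ such that
$$\sum_{t=t_n}^{t_n+m-1}Y_0(t)^2\le4C_1m\qquad\text{for all }m\le n/2.$$
Indeed, otherwise $[0,n/2]$ would be covered by disjoint intervals on which the average exceeds $4C_1$. The suffixes starting at $t_n$ are shortlex, and a subsequence of them converges to an infinite shortlex word. Its prefixes satisfy $\eta(x_m)=O(\sqrt m)$, so $\bar x_m/m\to\theta$.
\end{proof}

\subsection{Lacunary rays}
Part (2) of Theorem \ref{thm:busemann} is a special case of the next proposition.

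\begin{proposition}\label{prop:lacunary}
Suppose that $S_E=\{v,w\}$ for an edge $E$, and that $H=\langle v,w\rangle$ is nilpotent with $[H,[H,H]]$ infinite. Then there is a continuum of Busemann points.
\end{proposition}

\begin{proof}
Let $X=\log v$ and $X'=\log w$ in the Lie algebra of $H$ modulo torsion. After exchanging $v$ and $w$ if necessary, this algebra has a four-dimensional quotient of class three in which $[X,[X,X']]\ne0$. In this quotient $[X',[X,X']]=\lambda[X,[X,X']]$ for some $\lambda$, and $X'-\lambda X$ generates a three-dimensional abelian ideal $\mathfrak a$. So $H$ maps to $\mathfrak a\rtimes\RR$ with $v\mapsto(0,1)$ and $w\mapsto(a,\lambda)$, where $a$, $(\ad X)a$, $(\ad X)^2a$ is a basis of $\mathfrak a$.

Consider a word over $\{v,w\}$ with $r$ letters $w$, of which the $i$th is preceded by $t_i$ letters $v$. Its $\mathfrak a$-component is $\sum_ie^{(t_i+(i-1)\lambda)\ad X}a$. Hence its value determines $r$ and the sums
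$$\sum_i t_i\qquad\text{and}\qquad\sum_i\big(t_i^2+2\lambda(i-1)t_i\big).$$
Call a sequence of integers $0\le t_1\le\dots\le t_r$ \emph{rigid} if no other such sequence of length $r$ has the same two sums. We claim that if $(t_1,\dots,t_r)$ is rigid, then so is $(t_1,\dots,t_r,t)$ for all large $t$.

Suppose that $(t'_1,\dots,t'_{r+1})$ has the same sums. Put $d=\sum_{i\le r}t_i$, $d'=\sum_{i\le r}t'_i$ and $T=t+d$. Since $t'_{r+1}\ge T/(r+1)$, the second sum gives
$$T^2-O(T)=\sum_{i\le r+1} t_i'^2\le T^2-\frac{2d'T}{r+1}.$$
So $d'=O(1)$ as $t\to\infty$. As $t'_{r+1}=t+d-d'$, the second sum now gives $2t(d-d')=O(1)$. Thus $t'_{r+1}=t$ for large $t$, and the claim follows from the rigidity of $(t_1,\dots,t_r)$.

We obtain a continuum of infinite sequences all of whose initial segments are rigid. In the corresponding infinite words, each prefix ending in $w$ is the only geodesic for its value. These words are shortlex, and Lemma \ref{lem:shortlex} applies.
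\end{proof}

\section{Slopes of horofunctions}\label{sec:slopes}

In the first two subsections $\Gamma$ is torsion-free and nilpotent. We distinguish horofunctions by their growth rate along a cyclic subgroup. Limits in $N$ are taken along a fixed non-principal ultrafilter.

\subsection{Heisenberg edges}

\begin{proposition}\label{prop:heis}
Let $v,w\in S$ lie over the two endpoints of an edge $E$. Suppose that $z=vwv^{-1}w^{-1}$ commutes with $v$ and $w$, and has non-zero image in $V_2$. Then $\partial(\Gamma,S)$ is uncountable.
\end{proposition}

\begin{proof}
The function $e(g)=|g|-\chi(g)$ is non-negative and subadditive. From $w^jv^tw^{-j}=z^{-jt}v^t$, division with remainder, and symmetry, we get
\begin{equation}\label{eq:lever}
e(z^Kv^n),\ e(z^Kw^n)\le2|K|/n+4\qquad(K\in\ZZ,\ n\ge1).
\end{equation}
For $0<\alpha\le1$ put $\ell_\alpha=\lfloor\alpha N\rfloor$ and $x_\alpha=w^{\ell_\alpha}v^N$, and let $h_\alpha=\lim_Nh_{x_\alpha}$. Since $e(x_\alpha)=0$,
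$$f_\alpha(m):=h_\alpha(v^m)+m=\lim_Ne(v^{-m}x_\alpha),\qquad v^{-m}x_\alpha=z^{-m\ell_\alpha}w^{\ell_\alpha}v^{N-m}.$$
Let $\sigma(\alpha)=\limsup_{m\to\infty}f_\alpha(m)/m$. By \eqref{eq:lever}, $\sigma(\alpha)\le2\alpha$.

We next show that $\sigma(\alpha)>0$. A suitable linear functional on $\g/\g_3$ gives a function $A$ on $\Gamma$ and a skew form $\omega$ on $V$ with
$$A(gg')=A(g)+A(g')+\tfrac12\omega(\bar g,\bar g'),\qquad A(v)=A(w)=0,\qquad A(z)=\omega(\bar v,\bar w)=1 .$$
Put $e=e(v^{-m}x_\alpha)\le2m$. A geodesic for $v^{-m}x_\alpha$ has $O(e)$ letters outside $S_E$. The other letters have images $p_i\bar v+q_i\bar w$ with $p_i,q_i\ge0$, and
$$\sum_{i<j}(p_iq_j-q_ip_j)\ge-\Big(\sum p_i\Big)\Big(\sum q_i\Big).$$
Computing $A$ along the geodesic, we get for large $N$
$$-m\ell_\alpha-\tfrac12\ell_\alpha(N-m)\ge-\tfrac12\ell_\alpha(N-m)-C(e+1)N .$$
Hence $\sigma(\alpha)\ge\alpha/C$.

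Now let $\alpha<\beta$ and $m'=\lceil m\beta/\alpha\rceil$. Then
$$v^{-m}x_\beta=\big(z^{m'\ell_\alpha-m\ell_\beta}w^{\ell_\beta-\ell_\alpha}\big)\,\big(v^{-m'}x_\alpha\big)\,v^{m'-m}.$$
For large $N$ the exponent of $z$ is at most $2N$ in absolute value. By \eqref{eq:lever}, $f_\beta(m)\le f_\alpha(m')+C(\alpha,\beta)$, and therefore
\begin{equation}\label{eq:nojump}
\sigma(\beta)\le\frac\beta\alpha\,\sigma(\alpha).
\end{equation}

Given $0<y<\sigma(1)$, let $\alpha_0=\inf\{\alpha:\sigma(\alpha)>y\}$, which is positive. Applying \eqref{eq:nojump} on the left and then on the right of $\alpha_0$ gives $\sigma(\alpha_0)=y$. So $\sigma$ takes uncountably many values, and there are uncountably many distinct $h_\alpha$.
\end{proof}

\subsection{Filiform groups}

\begin{proposition}\label{prop:filiform}
If $G$ is filiform of class $c\ge3$, then $\partial(\Gamma,S)$ is uncountable for every $S$.
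\end{proposition}

We show that near the axis of a suitable generator, word length is governed up to a bounded error by a moment problem. Chebyshev polynomials then give the lower bounds, as in the classical theory \cite{KN}.

Choose $v\in S$ over a vertex of $\Delta$ outside the line $\ell_2$, and put $X=\log v$. If $(\ad X)^{c-1}\ne0$, put $k=c-1$. Otherwise put $k=c-2$. We call the latter the \emph{exceptional case}. By Theorem \ref{thm:vergne} it requires $k\ge3$. In both cases $k\ge2$, and $\ad X$ maps $V_j$ onto $V_{j+1}$ for $1\le j\le k$. Let $\bar G=G/G_{k+2}$, and let $\bar\Gamma$ be the image of $\Gamma$ in it.

Write the functionals of the two edges at $\bar v$ as $\chi+\eta$ and $\chi-\eta$. Then
\begin{equation}\label{eq:dual}
\chi(s)+|\eta(s)|\le1\qquad(s\in S).
\end{equation}
Call $s\in S$ a \emph{vertex letter} if $\bar s=\bar v$. Vertex letters have $\chi=1$ and $\eta=0$, and all other letters have $\chi<1$. Choose $u_+,u_-\in S$ over the other endpoints of the two edges. They give equality in \eqref{eq:dual}, and $\pm\eta(u_\pm)>0$.

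Choose $b_0$ in the Lie algebra of $\bar G$ with $\chi(b_0)=0$ and $\eta(b_0)=1$, and put $b_j=(\ad X)^jb_0$. Then $X,b_0,\dots,b_k$ is a basis. For a large integer $N$ define
$$\Big\|\xi X+\sum_j\xi_jb_j\Big\|=\max\big(|\xi|,\ \max_j|\xi_j|N^{-j}\big).$$
Error terms in the Lie algebra refer to this norm. We have $\|[Z,Z']\|\le C\|Z\|\|Z'\|/N$. Hence
\begin{equation}\label{eq:bch}
\log\prod_i\exp Z_i=\sum_iZ_i+O(D^2/N)\qquad\text{if }D=\sum_i\|Z_i\|\le N .
\end{equation}
Similarly, if $D=O(1)$, then inserting one more factor $\exp Z$ with $\|Z\|=O(1)$ changes the logarithm by $Z+O(\|Z\|/N)$.

The \emph{time} of a letter in a word is the number of vertex letters before it. Let $g$ be the value of a word with $n\le2N$ vertex letters and $J\le\sqrt N$ other letters $s_i$, at times $t_i$. Move all powers of $v$ to the right. A vertex letter then contributes a factor of norm $O(1/N)$, so \eqref{eq:bch} gives, in $\bar G$,
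\begin{equation}\label{eq:moments}
\log(gv^{-n})=\sum_{i=1}^J\Big(\chi(s_i)X+\eta(s_i)\sum_{j=0}^k\frac{t_i^j}{j!}b_j\Big)+O(1).
\end{equation}

\begin{lemma}\label{lem:control}
Fix $0<\varepsilon\le1$ and $C_0$. Let $N$ be large, $L=\lfloor\varepsilon N\rfloor$, and let $\delta\in\bar\Gamma$ satisfy $\|\log\delta\|\le C_0$. Then $\delta v^L$ is represented in $\bar\Gamma$ by a word obtained from $v^L$ by inserting $O(1)$ letters.
\end{lemma}

\begin{proof}
We show by induction on $r$ that $O(1)$ insertions give a word of value $gv^L$ such that $\rho=g^{-1}\delta$ has $\|\log\rho\|=O(N^{1-r})$. For $r=1$ no insertion is needed.

Assume the statement for $r$. The coordinates of $\log\rho$ in degree $d$ are $O(N^{d-r})$. By discreteness $\rho\in\bar G_r$, and its image in $V_r$ lies in a finite set. In particular $\rho=1$ if $r=k+2$, which proves the lemma.

If $r\le k+1$, insert at time $0$ an element of $\bar\Gamma\cap\bar G_r$ of bounded length with the same image in $V_r$. Up to $O(N^{-r})$, the remaining error lies in the span of $b_r,\dots,b_k$. Fix $y\in\bar\Gamma\cap\bar G_r$ whose $b_{r-1}$-coordinate $\kappa$ is non-zero. Inserting $y$ at time $t$ and $y^{-1}$ at time $t'$ changes $\log g$ by
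$$\kappa\sum_{j=1}^{k+1-r}\frac{t^j-t'^j}{j!}\,b_{r-1+j}+O(N^{-r}).$$
Sums of $k$ vectors of the form $(\tau^j-\tau'^j)_{1\le j\le k+1-r}$, with $\tau,\tau'\in[0,\varepsilon]$, cover a neighbourhood of $0$, by the Vandermonde determinant. So boundedly many pairs with real $t,t'$ cancel the error. Rounding $t,t'$ to integers costs $O(N^{-r})$.
\end{proof}

Let $T_k$ be the Chebyshev polynomial of degree $k$. Take $-1<x_0<-\cos(\pi/k)$ and put
$$P(\tau)=T_k\big(x_0+(1-x_0)\tau\big).$$
Then $|P|\le1$ on $[0,1]$, with equality at $1$ and at $k-1$ interior points $\tau_1<\dots<\tau_{k-1}$. As $x_0$ varies, $P(0)$ ranges over $(-1,1)$. For a word as above put
$$I=\sum_i\eta(s_i)P(t_i/N).$$
Call a word \emph{admissible} if $J=O(N^{1/3})$ and $n\le N+O(N^{1/3})$. Call it \emph{tight} if, in addition, its length is $\chi(g)+I+O(1)$.

\begin{lemma}\label{lem:tight}
Admissible words with the same value have the same $I$ up to $O(1)$. A tight word for $g$ has length $|g|+O(1)$.
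\end{lemma}

\begin{proof}
Apply to \eqref{eq:moments} the functional which sends $X$ to $0$ and $b_j$ to $P^{(j)}(0)N^{-j}$. The result is $I+O(1)$. Since $\chi(g)=n+O(J)$, two admissible words for $g$ have the same $n$ up to $O(N^{1/3})$. The first assertion now follows from \eqref{eq:bch}.

If $g$ has a tight word, then $|g|-\chi(g)=O(N^{1/3})$, so any geodesic for $g$ is admissible. At its times we have $|P(t_i/N)|\le1+O(N^{-2/3})$. By \eqref{eq:dual}, its length is at least $\chi(g)+I-O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:filiform}]
Put $u=u_+$. We construct elements $x=x(N)$ such that, for each $m\ge0$ and all large $N$, the element $u^{-m}x$ has a tight word in $\Gamma$, with constants independent of $m$.

This suffices. Prefixing $u^{-m}$ to a word changes $I$ by $-m\eta(u)P(0)$. So by Lemma \ref{lem:tight}, the limit $h$ of $h_x$ satisfies
$$h(u^m)=-m\big(\chi(u)+\eta(u)P(0)\big)+O(1),$$
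and different values of $P(0)$ give different horofunctions.

\emph{Step 1: the construction in $\bar\Gamma$.} Put $W=\lceil\log N\rceil$. Choose points $\sigma_1<\dots<\sigma_{k+1}$ as follows. If $k=2$, take $\tau_1-W^{-1/2}$, $\tau_1$ and $1$. If $k\ge3$, take $k+1$ of the $2k-2$ points $\tau_i$ and $\tau_i-W^{-1/2}$, including $\tau_{k-1}$. Then $1-|P(\sigma_i)|=O(1/W)$. Let $u_i$ be $u_+$ or $u_-$ according to the sign of $P(\sigma_i)$.

Let $x_1$ be the word obtained from $v^{\lfloor\sigma_{k+1}N\rfloor}$ by inserting $u_i^W$ at time $\lfloor\sigma_iN\rfloor$ for each $i$. It is tight.

Lagrange interpolation gives numbers $\rho_i=O(\sqrt W)$ such that $\varphi(0)=\sum_i\rho_i\varphi(\sigma_i)$ for all polynomials $\varphi$ of degree at most $k$. Choose integers $W_i$ with
$$\eta(u_i)(W_i-W)=-m\,\eta(u)\rho_i+O(1).$$
For large $N$ they lie in $[0,2W]$. Replace each $u_i^W$ by $u_i^{W_i}$. Then change the initial power of $v$ by $O(W)$, so that the resulting word $x_1'$ has $\chi(x_1')=\chi(u^{-m}x_1)+O(1)$.

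By \eqref{eq:bch} and \eqref{eq:moments}, the element $\delta=u^{-m}x_1(x_1')^{-1}$ of $\bar\Gamma$ has $\|\log\delta\|=O(1)$. Apply Lemma \ref{lem:control} to the initial power of $v$ in $x_1'$. We obtain a tight word $x_1''$ equal to $u^{-m}x_1$ in $\bar\Gamma$. Outside the exceptional case $\bar\Gamma=\Gamma$, and we take $x=x_1$.

\emph{Step 2: the exceptional case.} Here $\sigma_{k+1}=\tau_{k-1}<1$. Put
$$x=x_1x_2,\qquad x_2=u_{k+1}^{\lfloor N^{1/4}\rfloor}\,v^{\lfloor(1-\sigma_{k+1})N\rfloor}.$$
The word $x_1''x_2$ is tight. Let $z$ generate $\Gamma\cap G_{k+2}$. Then $u^{-m}x_1=z^px_1''$ for an integer $p$, and it remains to produce $z^p$ by $O(1)$ insertions.

Since $(\ad X)^{k+1}=0$, the conjugate of a generator by $v^t$, with $|t|\le2N$, has coordinates $O(N^{\min(d-1,k)})$ in degree $d$. Every bracket of such elements has top coordinate $O(N^k)$. The element $z^p$ is a product of $O(W)$ such conjugates, so $p=O(W^{k+2}N^k)$.

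Fix $y\in\Gamma\cap G_{k+1}$ outside $G_{k+2}$. It commutes with $v$, and $[g,y]=z^{\lambda\eta(g)}$ for all $g\in\Gamma$, with $\lambda\ne0$. Given an integer $q$, apply Lemma \ref{lem:control} with $\varepsilon=1$ at a scale $L\asymp1+|q|^{1/k}$. Together with the estimate of the last paragraph, it shows that $O(1)$ insertions turn $v^L$ into a word for $y^qz^{O(1+|q|)}v^L$.

Do this with $q$ in a power of $v$ before the block $u_{k+1}^{\lfloor N^{1/4}\rfloor}$, and with $-q$ in a power of $v$ after it. The value of the word is multiplied by $z^{qD+O(1+|q|)}$, where $|D|\asymp N^{1/4}$. Take for $q$ the nearest integer to $p/D$. Then $L=o(N)$, so there is room, and the exponent still to be produced is
$$O\big(|p|N^{-1/4}+N^{1/4}\big).$$
After a bounded number of repetitions it is $O(N^{1/4})$.

Finally, inserting $y^{\pm1}$ and $y^{\mp1}$ around $j$ letters of the block produces $z^{\pm\lambda\eta(u_{k+1})j}$, with either sign. Boundedly many such insertions reduce the exponent to $O(1)$, and we append the remaining power of $z$. The resulting word for $u^{-m}x$ is tight.
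\end{proof}

\subsection{Proofs of the main theorems and applications}

By Lemma \ref{lem:finite}, we may assume in this subsection that $\Gamma$ is torsion-free and non-abelian. The bracket $V\times V\to V_2$ is then non-zero, so some vertex of $\Delta$ is outside its radical. This vertex and its neighbours span $V$. Hence $\Delta$ has an edge $E$ whose endpoints have non-zero bracket. Let $v,w\in S$ lie over these endpoints.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ has class two, apply Proposition \ref{prop:heis}. If $G$ is filiform of class at least three, apply Proposition \ref{prop:filiform}. Otherwise apply part (1) of Theorem \ref{thm:busemann}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
General position gives $S_E=\{v,w\}$. If $\langle v,w\rangle$ has class two, apply Proposition \ref{prop:heis}. Otherwise apply Proposition \ref{prop:lacunary}.
\end{proof}

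For example, Theorem \ref{thm:general} applies to the integer unitriangular groups of size at least three with their standard generators. In the relatively free case no condition on $S$ is needed.

\begin{corollary}
Let $\Gamma$ be a free nilpotent group, or a free metabelian nilpotent group, of finite rank at least two and class $c\ge2$. Then $\partial(\Gamma,S)$ is uncountable for every $S$. If $c\ge3$, it contains a continuum of Busemann points.
\end{corollary}

\begin{proof}
For $c=2$ use Proposition \ref{prop:heis}. For $c\ge3$, the group maps onto the free nilpotent group of rank two and class three, which is not filiform. Part (1) of Theorem \ref{thm:busemann} applies.
\end{proof}

\section{Further discussions}\label{sec:discuss}

Our arguments do not treat finite extensions of nilpotent groups or groups of intermediate growth. They also do not treat every generating set of a nilpotent group of rank at least three. In the last case the difficulty is an edge which carries extra generators, since these can destroy the rigidity used in Proposition \ref{prop:lacunary}.

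\begin{question}
Can the general position hypothesis be removed from Theorem \ref{thm:general}?
\end{question}

For non-filiform groups of rank two, the number of Busemann points does not depend on $S$. For filiform groups we have determined it only for special generating sets.

\begin{question}
Which Cayley graphs of the Engel group have only countably many Busemann points?
\end{question}

By Lemma \ref{lem:shortlex}, a positive answer to the next question would prove Conjecture \ref{conj} for groups of intermediate growth.

\begin{question}
Does every Cayley graph of intermediate growth have uncountably many infinite shortlex words?
\end{question}

\end{document}
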